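\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\fS}{\mathfrak{S}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\fin}{\mathrm{fin}}
\newcommand*{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}

\title{Edge connection matrices of finite rank:\\ invariant tensors and superexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

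\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any multiplicative graph parameter whose edge connection matrices have finite rank. We show that its algebra of fragments is the algebra of invariants of a linearly reductive supergroup in a free twisted commutative algebra. This extends Regts' rank formula for vertex models, with no assumption on the growth of the ranks. It follows that, for even $k$, the $k$-th rank is either $(k!)^{1-1/d}c^{k+o(k)}$ for a positive integer $d$, or at least $(k!)^{1-o(1)}$. Every $d$ occurs. For semisimple parameters only $d=1$ and $d=2$ occur, and these parameters arise from mixed partition functions by interpolating the numbers of colours. This last result extends Deligne's theorem, for semisimple tensor categories, from exponential growth to growth $(k!)^{1-\varepsilon}$.
\\[.5cm]
\textbf{Keywords:} Edge connection matrix; partition function; rank growth; invariant tensors; tensor category; supergroup.
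\end{abstract}

\section{Introduction}
Graphs in this paper may have loops, parallel edges and circles (edges without vertices). A \emph{graph parameter} is a complex valued function $f$ on isomorphism classes of graphs. It is \emph{multiplicative} if $f(\emptyset)=1$ and $f(H\sqcup H')=f(H)f(H')$ for all $H,H'$. We write $[k]=\{1,\ldots,k\}$.

A \emph{$k$-fragment} is a graph with $k$ distinguished vertices of degree one, the \emph{open ends}, which are numbered by $[k]$. We write $\F_k$ for the set of $k$-fragments. Two fragments $F,F'\in\F_k$ can be glued to a graph $F*F'$, by deleting the open ends and joining the edges that led to open ends with the same number. The \emph{$k$-th edge connection matrix} of $f$ is given by
\begin{equation}
M_{f,k}(F,F')=f(F*F')\qquad(F,F'\in\F_k).
\end{equation}
We denote its rank by $r_k(f)$, and say that $f$ has \emph{finite rank} if $r_k(f)<\infty$ for all $k$.

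Szegedy \cite[Question 3.1]{Sz} asked which sequences $r_k(f)$ occur when $f$ is the partition function of a real vertex model. Regts \cite{Re} showed that in this case
\begin{equation}\label{eq:regts}
r_k(f)=\dim (V^{\otimes k})^G,
\end{equation}
where $V=\R^n$ is spanned by the colours and $G\subseteq O(n)$ is the stabilizer of the model. Such sequences grow at most exponentially. The parameters with exponentially bounded ranks are now understood: by a theorem of Whistler \cite{Wh}, they are the \emph{mixed partition functions} of \cite{RS}, that is, the partition functions of vertex models on super vector spaces.

Many natural parameters of finite rank lie outside this class. For $t\notin\Z$, the circuit partition polynomial evaluated at $t$ has $r_k=(k-1)!!$ for even $k$, and the ranks of $H\mapsto t^{\#\text{components of }H}$ are the Bell numbers. In this paper we study Szegedy's question for all multiplicative parameters of finite rank.

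By a \emph{supergroup} we mean an affine supergroup scheme $G$ over $\C$, together with an element $z\in G(\C)$ with $z^2=1$ that acts by conjugation as the parity automorphism. Its \emph{representations} are taken on finite dimensional super vector spaces on which $z$ acts as the parity. They form a category $\Rep(G)$, and $G$ is \emph{linearly reductive} if this category is semisimple. By $\dim$ we always mean the ordinary dimension of a vector space. For a sequence $P=(P_1,P_2,\ldots)$ of representations, define
\begin{equation}
T_k(P):=\bigoplus_{\pi}\ \bigotimes_{B\in\pi}P_{|B|},
\end{equation}
where $\pi$ runs over the partitions of the set $[k]$. Our rank formula is the following.

\begin{theorem}\label{thm:rank}
Let $f$ be a multiplicative graph parameter of finite rank. Then there exist a linearly reductive supergroup $G$ and self-dual representations $P_1,P_2,\ldots$ of $G$ such that for all $k$,
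\begin{equation}
r_k(f)=\dim T_k(P)^G.
\end{equation}
\end{theorem}

Formula \eqref{eq:regts} is the case where $P_j=0$ for all $j\geq2$. In the first example above only $P_2$ is nonzero, and in the second every $P_j$ is one-dimensional. Theorem \ref{thm:rank} comes from an isomorphism of algebras (Theorem \ref{thm:free}). It determines the possible rates of growth below $(k!)^{1-o(1)}$.

\begin{theorem}\label{thm:growth}
Let $f$ be a multiplicative graph parameter of finite rank with $r_2(f)>0$. Then, as $k\to\infty$ through even values, exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are positive integers $d$ and $m$ such that
\begin{equation}\label{eq:growth}
r_k(f)=(k!)^{1-1/d}\Bigl(\frac{m}{(d-1)!}\Bigr)^{k/d}e^{o(k)}.
\end{equation}
\item[(ii)] $r_k(f)\geq (k!)^{1-o(1)}$.
\end{enumerate}
Every positive integer $d$ occurs in (i).
\end{theorem}

Let $Q_k$ be the space of formal linear combinations of $k$-fragments modulo the kernel of $M_{f,k}$. Then $Q_{2k}$ is an associative algebra, the product being given by gluing the last $k$ open ends of one fragment to the first $k$ open ends of the other. We call $f$ \emph{semisimple} if all these algebras are semisimple. Mixed partition functions and the two examples above are semisimple. For semisimple parameters we can describe case (i) explicitly.

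\begin{theorem}\label{thm:semi}
Let $f$ be a semisimple multiplicative graph parameter of finite rank. Suppose that, for some $\varepsilon>0$, we have $r_k(f)\leq(k!)^{1-\varepsilon}$ for infinitely many even $k$. Then $P_j=0$ for all $j\geq3$, so that $d\leq 2$ in \eqref{eq:growth}. Moreover, there exist $l\geq 0$, a family of graph parameters $f_t$ $(t\in\C^l)$ and a point $\tau\in(\C\setminus\Z)^l$ such that
\begin{enumerate}
\item[(i)] $f_t(H)$ is a polynomial in $t$ for each graph $H$;
\item[(ii)] $f_t$ is a mixed partition function for each $t\in\Z^l$;
\item[(iii)] $f=f_\tau$.
\end{enumerate}
\end{theorem}

The example with the Bell numbers shows that one cannot take $\varepsilon=0$.

The paper is organized as follows. Section 2 describes earlier work and the ideas we borrow. In Section 3 we pass from fragments to tensor categories, state Theorem \ref{thm:free}, and derive Theorem \ref{thm:rank} from it. We prove Theorem \ref{thm:free} in Section 4 and Theorem \ref{thm:growth} in Section 5. In Section 6 we describe the semisimple tensor categories of growth at most $(k!)^{1-\varepsilon}$ (Theorem \ref{thm:cat}) and deduce Theorem \ref{thm:semi}.

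\section{Related work}
The first formula of the type \eqref{eq:regts} is due to Lov\'asz \cite{Lo}, for vertex connection matrices of spin models. Draisma and Regts \cite{DR} extended \eqref{eq:regts} to complex vertex models. Schrijver \cite{Sch} characterized the partition functions of these models by rank growth. Regts and Sevenster \cite{RS} conjectured the following result and proved its `if' part.

\medskip
\noindent\textbf{Theorem} (Whistler \cite{Wh})\textbf{.} \emph{A graph parameter $f$ with $f(\emptyset)=1$ satisfies $r_k(f)\leq c^k$ for some $c\geq 1$ and all $k\geq0$ if and only if it is a mixed partition function.}
\medskip

Its proof rests on Deligne's theorem \cite{De02} that abelian symmetric tensor categories of exponential growth are representation categories of supergroups. The gap between $d=1$ and $d=2$ in Theorem \ref{thm:growth} can be extracted from these works and from Etingof and Penneys \cite{EP}. As far as we know, the other gaps are new.

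Beyond exponential growth, many examples are known. Deligne \cite{De07} studied the interpolation categories $\Rep(O_t)$, $\Rep(GL_t)$ and $\Rep(S_t)$. Khovanov, Ostrik and Kononov \cite{KOK} computed the analogous ranks for many invariants of surfaces, including non-semisimple ones. Meir \cite{Me} attached categories to arbitrary multiplicative invariants of diagrams. Harman and Snowden \cite{HS} constructed categories from oligomorphic groups. We are not aware of an earlier structure theorem in this range that assumes only a bound on growth. The exponents $1-1/d$ are the same as those found by Balogh, Bollob\'as and Weinreich \cite{BBW} for the speeds of hereditary graph properties.

Our proof combines three known ideas. We adjoin vectors to a tensor category as in \cite{De02}, although in our setting the process does not terminate. We then use the criterion of Erman, Sam and Snowden \cite{ESS}, from their proof of Stillman's conjecture, that a graded algebra with enough derivations is a polynomial algebra. This shows that syzygies between invariants are generated by finite dimensional objects. Finally, we pass from freeness of modules to algebraic independence as in Chevalley's theorem on reflection groups \cite{Ch}.

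\section{Framework and preliminaries}
A \emph{tensor category} will be a $\C$-linear, additive, idempotent complete, rigid symmetric monoidal category with $\End(\one)=\C$. We do not require it to be abelian. It is \emph{semisimple} if all its endomorphism algebras are finite dimensional and semisimple; it is then a semisimple abelian category. It is \emph{nondegenerate} if for every nonzero $a:Y\to Z$ there is $b:Z\to Y$ with $\tr(ba)\neq0$. Equivalently, every nonzero morphism $\one\to Y$ has a left inverse. So semisimple categories are nondegenerate. A \emph{tensor functor} is a linear symmetric monoidal functor. It preserves traces, and hence it is faithful if its source is nondegenerate.

A multiplicative parameter $f$ gives a tensor category $\cC_f$ in a standard way (cf.\ \cite[Section 3]{Wh}). Take objects $X^{\otimes k}$ and put $\Hom(X^{\otimes k},X^{\otimes l})=Q_{k+l}$. Composition is gluing and the tensor product is disjoint union. Then adjoin direct sums and images of idempotents. The \emph{strand} $I$, which is a single edge joining two open ends, makes $X$ self-dual. The trace pairing is given by the matrices $M_{f,k}$. So $\cC_f$ is nondegenerate and
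\begin{equation}\label{eq:rankdim}
r_k(f)=\dim\Hom(\one,X^{\otimes k}).
\end{equation}

From now on, $\cC$ is any nondegenerate tensor category with finite dimensional morphism spaces that is \emph{generated} by a self-dual object $X$. This means that every object is a summand of a direct sum of tensor powers of $X$.

Let $\sVec$ be the category of finite dimensional super vector spaces, and let $\Pi$ be the odd line. Put $\cD:=\cC\boxtimes\sVec$. Its objects are the formal sums $Y_0\oplus(\Pi\otimes Y_1)$ with $Y_0,Y_1\in\cC$, its morphisms are pairs of morphisms of $\cC$, and its symmetry follows the sign rule. It is again nondegenerate with finite dimensional morphism spaces.

Suppose that $\cD\to\cD'$ is a tensor functor to a nondegenerate category. A nonzero morphism between $\one$ and $\Pi$ in $\cD'$ would be invertible, which is impossible as $\tr(\id_\Pi)=-1$. So $\sVec$ is a full subcategory of $\cD'$. For $Y\in\cD'$ define the super vector space
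\begin{equation}
\omega(Y):=\Hom_{\cD'}(\one,Y)\oplus\Hom_{\cD'}(\Pi,Y).
\end{equation}
It may be infinite dimensional. There are natural maps $\omega(Y)\otimes\omega(Z)\to\omega(Y\otimes Z)$, compatible with the symmetry, and they are bijective if $Y\in\sVec$.

\begin{lemma}\label{lem:vectors}
There is a tensor functor from $\cD$ to a nondegenerate tensor category $\cD'$ on which $\omega$ is faithful.
\end{lemma}

\begin{proof}
Call $\cE$ an \emph{extension} if it has the same objects as $\cD$, receives a tensor functor from $\cD$ that is the identity on objects, has morphism spaces of at most countable dimension, and is a nondegenerate tensor category except that idempotents need not split. Let $a:Y\to Z$ be a nonzero morphism of an extension $\cE$. We first construct a larger extension in which $\omega(a)\neq0$.

Choose $b$ such that $u:=ba$ has nonzero trace. Then $u^{\otimes n}\neq0$ for all $n$. We cannot have both $\Sym^pu=0$ and $\Lambda^qu=0$. Indeed, the annihilator of $u^{\otimes pq}$ in $\C[\fS_{pq}]$ would be a two-sided ideal containing the symmetrizer of $\fS_p$ and the antisymmetrizer of $\fS_q$. Since each Young diagram with $pq$ boxes contains a row of length $p$ or a column of length $q$, this ideal would contain $1$. So, after replacing $a$ by $\id_\Pi\otimes a$ if necessary, we have $\Sym^nu\neq0$ for all $n$.

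Consider the graded commutative algebra $B=\Sym(Y^*)\otimes\Sym(Y)$. The spaces $\bigoplus_n\Hom_{\cE}(N,N'\otimes B_n)$ are the morphism spaces of a rigid symmetric monoidal category, the category of free $B$-modules. In it, $\Gamma:=\End(\one)$ is a commutative algebra of at most countable dimension, and there are tautological morphisms $y:\one\to Y$ and $y':Y\to\one$. Let $h:=y'uy\in\Gamma$. The element $h^n$ corresponds by duality to $\Sym^nu$, so $h$ is not nilpotent. As $\C$ is uncountable and algebraically closed, the nonzero algebra $\Gamma[h^{-1}]$ has a homomorphism $\chi$ to $\C$. Divide out the tensor ideal of all morphisms $c$ such that $\chi(\tr(c'c))=0$ for all $c'$. The quotient is an extension containing $\cE$. In it $y'bay=\chi(h)\neq0$, and so $ay\neq0$.

Given a finite dimensional space of morphisms, finitely many such steps make $\omega$ injective on it. By the Krull--Schmidt theorem, $\cD$ has countably many isomorphism classes of objects. So a countable union gives an extension $\cE_1$ in which $\omega(a)\neq0$ for every nonzero morphism $a$ of $\cE_0:=\cD$. Construct $\cE_2$ from $\cE_1$ in the same way, and so on. Then let $\cD'$ be the idempotent completion of $\bigcup_n\cE_n$.
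\end{proof}

We fix such a $\cD'$ and regard $\cD$ as a subcategory of it, which is in general not full. An object of $\cD$ is called \emph{finite} if it is annihilated by some Schur functor.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item[(a)] An object $Y\in\cD$ is finite if and only if $\dim\omega(Y)<\infty$. In that case $Y\cong\omega(Y)$ in $\cD'$.
\item[(b)] The finite objects form a semisimple tensor category $\cD_0$, and $\omega$ restricts to a tensor functor $\cD_0\to\sVec$.
\item[(c)] Each $Y\in\cD$ has a decomposition $Y=Y_{\fin}\oplus Y'$, where $Y_{\fin}$ is finite and there are no nonzero morphisms of $\cD$ between $Y'$ and finite objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By nondegeneracy, every finite dimensional super subspace $E\subseteq\omega(Y)$ is a direct summand of $Y$ in $\cD'$. A given Schur functor does not annihilate $E$ if $\dim E$ is large. So $\omega(Y)$ is finite dimensional if $Y$ is finite. Conversely, if $\dim\omega(Y)<\infty$, take $E=\omega(Y)$. Its complement is annihilated by $\omega$, hence is zero. So $Y\cong E$, and $Y$ is finite.

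(b) By (a), finite objects are closed under sums, summands, duals and tensor products, and $\omega$ is a tensor functor on them. If $U$ is finite, then nilpotent endomorphisms of $U$ have trace zero, as this holds in $\sVec$. So the radical of $\End_{\cD}(U)$ lies in the kernel of the trace form, and is zero.

(c) Write $Y=Y_{\fin}\oplus Y'$, where $Y_{\fin}$ is finite and $Y'$ has no nonzero finite summand. Let $U$ be a simple object of $\cD_0$. If $a:U\to Y'$ were nonzero, then some $ba\in\End(U)=\C$ would be nonzero, and $U$ would be a summand of $Y'$. The same argument applies to morphisms $Y'\to U$.
\end{proof}

By (c), $Y\mapsto Y_{\fin}$ is an additive functor on $\cD$. We have $Y_{\fin}\otimes Z_{\fin}\subseteq(Y\otimes Z)_{\fin}$, and by duality
\begin{equation}\label{eq:proj}
(Y^*)_{\fin}=(Y_{\fin})^*,\qquad (U\otimes Y)_{\fin}=U\otimes Y_{\fin}\quad\text{for finite }U.
\end{equation}
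Tannakian reconstruction (\cite[\S8]{De90}, \cite{De02}) states that an exact tensor functor from an abelian tensor category to $\sVec$ lifts to an equivalence with $\Rep(G)$ for a supergroup $G$. So by (b), $\omega$ identifies $\cD_0$ with $\Rep(G)$ for a linearly reductive supergroup $G$.

For $j\geq1$, consider in $(X^{\otimes j})_{\fin}$ the sum of the subobjects $(X^{\otimes B})_{\fin}\otimes(X^{\otimes B'})_{\fin}$, over all partitions of $[j]$ into two nonempty sets $B$ and $B'$. Let $P_j$ be an $\fS_j$-stable complement of this sum in $(X^{\otimes j})_{\fin}$. For a set $B$ of size $j$, let $P_B$ be the corresponding subobject of $X^{\otimes B}$. The next theorem says that there are no relations at all between the $P_j$.

\begin{theorem}\label{thm:free}
For every $k$, the natural morphism
\begin{equation}\label{eq:free}
T_k(P)=\bigoplus_\pi\bigotimes_{B\in\pi}P_B\longrightarrow(X^{\otimes k})_{\fin}
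\end{equation}
is an isomorphism. Hence $\bigoplus_k\Hom(\one,X^{\otimes k})\cong\bigoplus_kT_k(P)^G$, compatibly with tensor products and with the actions of the groups $\fS_k$.
\end{theorem}

The algebra $\bigoplus_kT_k(P)$ is known as the free twisted commutative algebra on $P$. Since $(X^{\otimes k})_{\fin}$ is self-dual and $\cD_0$ is semisimple, Theorem \ref{thm:free} implies by induction on $k$ that each $P_k$ is self-dual. Together with \eqref{eq:rankdim} this gives Theorem \ref{thm:rank}.

\section{A proof of Theorem \ref{thm:free}}
We start with two lemmas. The first allows us to descend from $\cD'$ to $\cD$. Call a morphism $a$ \emph{regular} if $aba=a$ for some $b$. Then $ba$ and $ab$ are idempotents. So $a$ has a kernel, an image and a cokernel; these are direct summands, and every additive functor preserves them.

\begin{lemma}\label{lem:descent}
Let $a:Y\to Z$ be a morphism of $\cD$.
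\begin{enumerate}
\item[(a)] If $a$ is regular in $\cD'$, then it is regular in $\cD$.
\item[(b)] Suppose that $\id_Z=as+\rho$ in $\cD'$, where $\rho$ factors through an object of $\sVec$. Then $a$ is regular in $\cD$ and its cokernel is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace gives a perfect pairing between the finite dimensional spaces $\Hom_{\cD}(Z,Y)$ and $\Hom_{\cD}(Y,Z)$. The map $b\mapsto aba$ between them is its own transpose, so its image is the annihilator of its kernel. Thus $a$ is regular in $\cD$ if and only if $\tr(ab)=0$ for all $b$ in $\cD$ with $aba=0$. Fix such a $b$.

(a) If $a=ab'a$ in $\cD'$, then $\tr(ab)=\tr(ab'ab)=\tr(b'aba)=0$.

(b) We have $ab=ab(as+\rho)=ab\rho$. So $ab=uv$ for some $v:Z\to E$ and $u:E\to Z$ with $E\in\sVec$. As $(ab)^2=0$, the matrix $vu$ is nilpotent. Hence $\tr(ab)=\tr(vu)=0$, and $a$ is regular. Let $c\in\End(Z)$ be an idempotent that projects onto a complement of the image of $a$, so that $ca=0$. Then $c=c\rho$. So $\omega(c)$ has finite rank, and the cokernel is finite by Lemma \ref{lem:finite}(a).
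\end{proof}

Graded algebras and modules below have a degree in $\N=\{0,1,\ldots\}$ and an independent parity, and homogeneous elements are homogeneous for both. We write $A_+$ for the part of $A$ of positive degree. Part (a) of the next lemma is the super version of the criterion in \cite[Section 2]{ESS}.

\begin{lemma}\label{lem:der}
Let $A$ be a graded supercommutative algebra with $A_0=\C$. Let $(\partial_v)$ be a family of homogeneous superderivations of degree $-1$ that have no common kernel in $A_+$.
\begin{enumerate}
\item[(a)] $A$ is a free supercommutative algebra.
\item[(b)] Let $L$ be a graded $A$-module with operators $\partial_v$ of degree $-1$ satisfying the Leibniz rule $\partial_v(ax)=\partial_v(a)x\pm a\,\partial_v(x)$. Then $L$ is a free $A$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi$ be the free supercommutative algebra on a minimal homogeneous generating set of $A$. The kernel of $\Phi\to A$ lies in $\Phi_+^2$. Suppose that it contains a nonzero homogeneous element $h$, of minimal degree $e$. Lift each $\partial_v$ to a superderivation of $\Phi$ of degree $-1$. By minimality, $\partial_vh=0$ for all $v$, and the $\partial_v$ have no common kernel in $\Phi_j$ for $0<j<e$.

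Let $x$ be a variable of largest degree occurring in $h$. Write $h=\sum_{i=0}^nx^ih_i$, where the $h_i$ do not involve $x$ and $x^nh_n\neq0$. For reasons of degree, neither $\partial_vx$ nor any $\partial_vh_i$ involves $x$. The coefficient of $x^n$ in $\partial_vh$ is therefore $\pm\partial_vh_n$. So $h_n$ is a constant, say $h_n=1$. As $h\in\Phi_+^2$, we get $n\geq2$, so that $x$ is even and $\deg x<e$. The coefficient of $x^{n-1}$ in $\partial_vh$ is now $\partial_v(nx+h_{n-1})$. So the nonzero element $nx+h_{n-1}$ is in the common kernel, a contradiction.

(b) Let $\widetilde L$ be the free module with basis $(x_i)$ mapping to a minimal homogeneous generating set of $L$, and lift the $\partial_v$ to $\widetilde L$. Suppose that $h=\sum_ia_ix_i$ is a nonzero homogeneous element of minimal degree in the kernel of $\widetilde L\to L$. Then $a_i\in A_+$ for all $i$, and $\partial_vh=0$ for all $v$. Among the $i$ with $a_i\neq0$, choose one for which $\deg x_i$ is largest. The coefficient of $x_i$ in $\partial_vh$ is $\partial_va_i$. So $a_i=0$, a contradiction.
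\end{proof}

Now fix $Y\in\cD$ and let $S:=\Sym(Y)$, with components $S_j=\Sym^j(Y)$. Functors are applied to graded objects degree by degree. Let $\delta:S\to S\otimes Y$ be the universal derivation and let $\mu:S\otimes Y\to S$ be the multiplication. Euler's identity reads
\begin{equation}\label{eq:euler}
\mu\delta=j\cdot\id\quad\text{on }S_j.
\end{equation}
The space $A:=\omega(S)$ is a graded supercommutative algebra with $A_0=\C$. Contracting $\delta$ with a homogeneous $v\in\omega(Y^*)$ gives a superderivation $\partial_v$ of $A$ of degree $-1$. If $a\in A_j$ is nonzero and $j>0$, then $\delta a\neq0$ by \eqref{eq:euler}. View $\delta a$ as a morphism to $S_{j-1}$ from $Y^*$ or from $\Pi\otimes Y^*$. Since $\omega$ is faithful, we find a $v$ with $\partial_va\neq0$. So Lemma \ref{lem:der} applies to $A$. Moreover, for each $N\in\cD'$, the space $\omega(S\otimes N)$ is an $A$-module with operators $\partial_v$ as in Lemma \ref{lem:der}(b), and this structure is natural in $N$.

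Let $U:=(S_+)_{\fin}$ and let $\varphi:U\otimes S\to S$ be the multiplication. The main step of the proof is to show that the kernel of $\varphi$ exists in $\cD$ and is generated by finite objects.

\begin{lemma}\label{lem:syz}
There exist a graded object $K$ of $\cD$ with finite components and an $S$-linear graded morphism $\psi$ of $\cD$ such that
\begin{equation}\label{eq:complex}
K\otimes S\xrightarrow{\ \psi\ }U\otimes S\xrightarrow{\ \varphi\ }S
\end{equation}
is a complex that becomes exact under every additive functor from $\cD$ to vector spaces.
\end{lemma}

\begin{proof}
We first work in $\cD'$, where $U$ is a graded super vector space with finite dimensional components. By Lemma \ref{lem:der}(a), finitely many elements of $A$ lie in a subalgebra generated by finitely many free generators. That subalgebra is noetherian and $A$ is a free module over it. So the kernel of a map between finitely generated free $A$-modules is finitely generated. Applying this to $U_{\leq e}\otimes A\to A$ for each $e$, we see that the kernel of $U\otimes A\to A$ is generated by a graded subspace $E$ with finite dimensional components. The inclusion of $E$ in $\omega(U\otimes S)$ gives a complex
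\begin{equation}\label{eq:complex2}
E\otimes S\xrightarrow{\ \psi'\ }U\otimes S\xrightarrow{\ \varphi\ }S
\end{equation}
in $\cD'$, with $\psi'$ linear over $S$. Under $\omega$ it becomes the exact sequence $E\otimes A\to U\otimes A\to A$.

Fix a degree $e$, and put $W:=(U\otimes S)_e$, so that $\varphi_e:W\to S_e$. Define a functor on $\cD'$ by
\begin{equation}
\Theta(N):=\operatorname{coker}\bigl(\omega(N\otimes S_e^*)\to\omega(N\otimes W^*)\bigr),
\end{equation}
where the map is induced by $\varphi_e^*$. The even part of $\Theta(N)$ consists of the morphisms $W\to N$ modulo those that factor through $\varphi_e$. The $A$-module $\Theta(S)$ inherits the operators $\partial_v$, so it is free by Lemma \ref{lem:der}(b). Applying $\Theta$ to \eqref{eq:complex2} gives the same result as tensoring the exact sequence above with $\Theta(S)$ over $A$. The result is therefore exact. Now the class of $\id_W$ in $\Theta(W)$ is mapped to zero in $\Theta(S_e)$. Hence
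\begin{equation}\label{eq:homotopy}
\id_W=\psi'_e\alpha+\beta\varphi_e
\end{equation}
for some morphisms $\alpha,\beta$ of $\cD'$. In particular $\varphi_e=\varphi_e\beta\varphi_e$. By Lemma \ref{lem:descent}(a), $\varphi_e$ is regular in $\cD$. So it has a kernel $Z_e\in\cD$, which is also its kernel in $\cD'$.

Multiplication gives a morphism $\mu_e:Z_{e-1}\otimes Y\to Z_e$ of $\cD$. The morphism $\psi'_e$ takes values in $Z_e$, and by \eqref{eq:homotopy} it has a section over $Z_e$. Its source is the direct sum of $E_e$ and the objects $E_{e-j}\otimes S_j$ with $j\geq1$. On the latter summands $\psi'_e$ factors through $\mu_e$, because $\psi'$ is $S$-linear and $S_{j-1}\otimes Y\to S_j$ has a section. So $\id_{Z_e}=\mu_es+\rho$ in $\cD'$, where $\rho$ factors through $E_e\in\sVec$. By Lemma \ref{lem:descent}(b), $\mu_e$ is regular in $\cD$, and its image has a finite complement $K_e$ in $Z_e$.

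Let $K:=\bigoplus_eK_e$, and let $\psi$ be the $S$-linear extension of the inclusion $K\to U\otimes S$. We claim that $\psi_e:(K\otimes S)_e\to Z_e$ has a section in $\cD$. This is clear for $e=0$, as $Z_0=0$. For $e>0$, the composition
\[
\bigl((K\otimes S)_{e-1}\otimes Y\bigr)\oplus K_e\longrightarrow(Z_{e-1}\otimes Y)\oplus K_e\longrightarrow Z_e
\]
has a section by induction, and it factors through $\psi_e$. This proves the claim. Since $\varphi_e$ is regular with kernel $Z_e$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:poly}
The algebra $R:=\omega(S_{\fin})$ is the free supercommutative algebra on any minimal homogeneous generating set.
\end{lemma}

\begin{proof}
For $N\in\cD$, let $L_N$ be the graded $R$-module $\omega((S\otimes N)_{\fin})$. Apply the functor $\omega((-\otimes N)_{\fin})$ to \eqref{eq:complex}. By \eqref{eq:proj} we obtain an exact sequence
\begin{equation}\label{eq:tor}
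\omega(K)\otimes L_N\longrightarrow\omega(U)\otimes L_N\longrightarrow L_N.
\end{equation}
For $N=\one$ we have $L_N=R$, and the image of the second map is $R_+$. So in this case \eqref{eq:tor} is the beginning of a free resolution of the $R$-module $\C$. As $\psi$ maps $K$ into $U\otimes S_{\fin}$, the sequence for general $N$ is obtained from this one by tensoring with $L_N$ over $R$. Hence $\Tor_1^R(\C,L_N)=0$. By the graded Nakayama lemma, $L_N$ is a free $R$-module.

Take $L:=L_Y$. We have a derivation $\delta:R\to L$ and an $R$-linear map $\mu:L\to R_+$. Let $(g_i)$ be a minimal homogeneous generating set of $R$. Since $\mu(R_+L)\subseteq R_+^2$, it follows from \eqref{eq:euler} that the $\delta g_i$ are linearly independent modulo $R_+L$. So they are part of a basis of the free module $L$.

Suppose that $h$ is a nonzero homogeneous element of the free supercommutative algebra with $h(g)=0$, and take it of minimal degree. Applying $\delta$ gives $\sum_i h_i(g)\,\delta g_i=0$, where the $h_i$ are the (right) partial derivatives of $h$. So $h_i(g)=0$ for all $i$, and by minimality $h_i=0$ for all $i$. Then $h$ is constant, which is impossible.
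\end{proof}

To finish the proof of Theorem \ref{thm:free}, take $Y=X^{\oplus k}$. Then $S$ and $R$ are graded by $\N^k$. For nonempty $B\subseteq[k]$, the component of $S$ whose multidegree is the incidence vector of $B$ is $X^{\otimes B}$. In this multidegree, $\omega(P_B)$ is by definition a complement of $R_+^2$ in $R$. So we can choose a minimal multihomogeneous generating set of $R$ that consists, in each of these multidegrees, of a basis of $\omega(P_B)$. By Lemma \ref{lem:poly}, the component of $R$ of multidegree $(1,\ldots,1)$ is $\bigoplus_\pi\bigotimes_{B\in\pi}\omega(P_B)$. This says that \eqref{eq:free} becomes an isomorphism under $\omega$. As $\omega$ is faithful and $\cD_0$ is semisimple, \eqref{eq:free} is itself an isomorphism. \qed

\section{A proof of Theorem \ref{thm:growth}}
We prove the dichotomy for $r_k:=\dim\Hom(\one,X^{\otimes k})$ in any category $\cC$ as in Section 3 with $r_2>0$. Put $p_j:=\dim P_j$ and $a_k:=\dim T_k(P)$. By the exponential formula,
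\begin{equation}\label{eq:egf}
\sum_{k\geq0}a_k\frac{x^k}{k!}=\exp\Bigl(\sum_{j\geq1}p_j\frac{x^j}{j!}\Bigr).
\end{equation}
Since $r_2>0$, not all $p_j$ vanish.

We first show that the right-hand side of \eqref{eq:growth}, with $m=p_d$, is a lower bound for $r_k$ whenever $P_d\neq0$. Decompose $P_d^{\otimes n}$ under $\fS_n$ into irreducibles of dimensions $n_\lambda$, with multiplicities $m_\lambda>0$. Then $\sum_\lambda m_\lambda^2$ is the dimension of the $n$-th supersymmetric power of $P_d\otimes P_d^*$, which is at most $(n+1)^{m^2}$. The image of $\C[\fS_n]$ in $\End_G(P_d^{\otimes n})$ has dimension $\sum_\lambda n_\lambda^2$. Since $\sum_\lambda m_\lambda n_\lambda=m^n$ and $P_d$ is self-dual, the Cauchy--Schwarz inequality gives
\begin{equation}
\dim(P_d^{\otimes2n})^G=\dim\End_G(P_d^{\otimes n})\geq m^{2n}(n+1)^{-m^2}.
\end{equation}
Counting only the partitions into blocks of size $d$, we get from Theorem \ref{thm:free} that, for $k=2nd$,
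\begin{equation}
r_k\geq\frac{k!}{(2n)!\,(d!)^{2n}}\cdot\frac{m^{2n}}{(n+1)^{m^2}}=(k!)^{1-1/d}\Bigl(\frac m{(d-1)!}\Bigr)^{k/d}e^{o(k)}.
\end{equation}
A nonzero morphism $\one\to X^{\otimes2}$ has a left inverse, so $r_{k+2}\geq r_k$. Hence the lower bound holds for all even $k$.

If $P_d\neq0$ for infinitely many $d$, this gives (ii). Otherwise let $d$ be the largest index with $P_d\neq0$, and let $m=p_d$. Evaluate \eqref{eq:egf} at $x=(k(d-1)!/m)^{1/d}$. This gives $r_k\leq a_k\leq k!\,x^{-k}e^{k/d+o(k)}$, which matches the lower bound by Stirling's formula. So (i) holds.

It remains to show that every $d$ occurs. Vertex models give $d=1$, and the circuit partition polynomial at $t\notin\Z$ gives $d=2$. For $d\geq3$, let $\theta_d$ be the graph with two vertices joined by $d$ parallel edges.

\begin{lemma}\label{lem:theta}
Let $d\geq3$. Let $f(H)=1$ if every component of $H$ is isomorphic to $\theta_d$, and let $f(H)=0$ otherwise. Then $\sum_kr_k(f)x^k/k!=\exp(x^2+x^d/d!)$. In particular, \eqref{eq:growth} holds for this $d$ with $m=1$.
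\end{lemma}

\begin{proof}
For $1\leq i<d$, let $N_i$ be the $2i$-fragment obtained from $\theta_d$ by cutting $i$ edges. If a fragment has a nonzero row in $M_{f,k}$, then each of its components with open ends is the strand $I$, a star with $d$ open ends, or some $N_i$. We have $f(N_i*F)=0$ unless $F$ matches the open ends at one vertex of $N_i$ to those at the other vertex by strands. So $N_i$ has the same row as the sum, over these $i!$ matchings, of the corresponding disjoint unions of $i$ copies of $N_1$. Hence $Q_k$ is spanned by the \emph{reduced} fragments, that is, the disjoint unions of copies of $I$, $N_1$ and the star. Their exponential generating function is $\exp(x^2+x^d/d!)$. We must show that they are linearly independent in $Q_k$.

Let $F,F'$ be reduced with $f(F*F')=1$. Suppose that together they contain $a$ strands, $b$ copies of $N_1$ and $c$ stars. Counting vertices, we see that $F*F'$ has $b+c/2$ components. Each of them contains a component of $F$ and a component of $F'$. So $b+c/2\leq(a+b+c)/2$, that is, $b\leq a$. In the case of equality, $F'$ is the fragment $F^\dagger$ obtained from $F$ by interchanging $I$ and $N_1$. Conversely, $f(F*F^\dagger)=1$. Order the reduced fragments by the number of copies of $N_1$ minus the number of strands. Then the matrix with entries $f(F*(F')^\dagger)$ is unitriangular.
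\end{proof}

\section{A proof of Theorem \ref{thm:semi}}
We recall Deligne's categories \cite[\S\S9--10]{De07}. The tensor category $\Rep(GL_t)$ is freely generated by an object $Y$ with $\tr(\id_Y)=t$. The category $\Rep(O_t)$ is freely generated by such an object with a symmetric self-duality. In both, the morphisms from $\one$ to a tensor product of copies of $Y$ and $Y^*$ have a basis indexed by the perfect matchings that pair dual factors. Matchings are composed by concatenation, and each closed loop gives a factor $t$. For $t\in\C^l$ and $0\leq n\leq l$, put
\begin{equation}
\cB_t:=\sVec\boxtimes\Rep(O_{t_1})\boxtimes\cdots\boxtimes\Rep(O_{t_n})\boxtimes\Rep(GL_{t_{n+1}})\boxtimes\cdots\boxtimes\Rep(GL_{t_l}).
\end{equation}

\begin{theorem}\label{thm:cat}
Let $\cC$ be a semisimple tensor category generated by a self-dual object $X$. Suppose that, for some $\varepsilon>0$, we have $\dim\Hom(\one,X^{\otimes k})\leq(k!)^{1-\varepsilon}$ for infinitely many even $k$. Then $P_j=0$ for all $j\geq3$, and there is a tensor functor $\Phi:\cC\to\cB_\tau$, for some $n\leq l$ and $\tau\in(\C\setminus\Z)^l$, with the following property. The supergroup $G$ acts on the super vector spaces
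\[
\Hom(\Phi Y,\Phi Z)\oplus\Hom(\Pi\otimes\Phi Y,\Phi Z)\qquad(Y,Z\in\cC),
\]
compatibly with composition and tensor products, and $\Phi$ identifies $\Hom_{\cC}(Y,Z)$ with the space of invariants.
\end{theorem}

Self-duality is no restriction here, since a generator $X$ can be replaced by $X\oplus X^*$.

For $Y\in\cD$, put $A_Y:=\omega((Y\otimes Y^*)_{\fin})$. This is a finite dimensional associative superalgebra on which $G$ acts by automorphisms, and $A_Y^G=\End_{\cD}(Y)$. It carries an even $G$-invariant trace. The form $\tr(ab)$ on $A_Y$ is nondegenerate, because the self-duality of $Y\otimes Y^*$ respects the decomposition of Lemma \ref{lem:finite}(c).

\begin{lemma}\label{lem:ss}
If $\cC$ is semisimple, then $A_Y$ is a semisimple algebra for each $Y\in\cD$.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $A_Y$. By nondegeneracy it suffices to show that $\tr(x)=0$ for all even $x\in J$. Replace $G$ by its image in $GL(A_Y)$. Let $G_{\mathrm{ev}}$ be its even subgroup, let $\mathfrak g$ be its Lie superalgebra, and let $q$ be the dimension of the odd part of $\mathfrak g$. We use the standard fact that a subspace of a representation is $G$-stable if and only if it is stable under $G_{\mathrm{ev}}$ and $\mathfrak g$ (cf.\ \cite{Ma}).

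Let $\widetilde J$ be the nilpotent ideal of $A_Y^{\otimes(q+1)}$ generated by the copies of $J$ in the $q+1$ factors. Its powers are stable under $G_{\mathrm{ev}}$, which acts by algebra automorphisms. Odd elements of $\mathfrak g$ act by superderivations, so they map $\widetilde J^{\,i}$ into $\widetilde J^{\,i-1}$. By the Poincar\'e--Birkhoff--Witt theorem, the $G$-submodule generated by $\widetilde J^{\,q+1}$ is therefore contained in $\widetilde J$.

Now $x^{\otimes(q+1)}\in\widetilde J^{\,q+1}$. Since $G$ is linearly reductive, the projection of this element onto the invariants lies in $\widetilde J$ and has the same trace. It is thus a nilpotent element of $\End_{\cD}(Y^{\otimes(q+1)})$ with trace $\tr(x)^{q+1}$. This algebra is semisimple, so every trace on it vanishes on nilpotent elements. Hence $\tr(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
By Section 5, only finitely many $P_j$ are nonzero. Take $Y=\bigoplus_{k\leq s}X^{\otimes k}$, and let $e_k\in A_Y$ be the projection onto $X^{\otimes k}$. By Theorem \ref{thm:free} and Lemma \ref{lem:ss},
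\begin{equation}
a_{j+k}=\dim(e_jA_Ye_k)=\sum_L\dim(e_jL)\dim(e_kL)\qquad(j,k\leq s),
\end{equation}
where $L$ runs over the simple $A_Y$-modules. So all Hankel matrices $(a_{j+k})$ are positive semidefinite. By Hamburger's theorem, $(a_k)$ is the moment sequence of a probability measure on $\R$. The series \eqref{eq:egf} is entire, so the characteristic function of this measure is $\exp(\sum_jp_j(ix)^j/j!)$. Marcinkiewicz's theorem \cite{Mar} states that if the exponential of a polynomial is a characteristic function, then the polynomial has degree at most two. Hence $P_j=0$ for $j\geq3$.

Consider those morphisms $Y\to Z$ of $\cD'$, with $Y,Z\in\cD$, that lie in $\omega((Z\otimes Y^*)_{\fin})$. They are closed under composition and tensor products, since these operations are given by morphisms of $\cD$. Let $\cB$ be the idempotent completion of the category they form. It is nondegenerate. It is also semisimple, as the even part of each $A_Y$ is semisimple by Lemma \ref{lem:ss}. The functor $\cC\to\cB$ has the property required of $\Phi$, by the definition of $G$. It remains to show that $\cB$ is equivalent to some $\cB_\tau$.

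Write $X=X_{\fin}\oplus X'$. Then $P_1=X_{\fin}$, and by \eqref{eq:proj} we may take $P_2=(X'\otimes X')_{\fin}$. Theorem \ref{thm:free} now gives
\begin{equation}\label{eq:match}
\bigl((X')^{\otimes k}\bigr)_{\fin}=\bigoplus_\pi\bigotimes_{B\in\pi}P_B,
\end{equation}
where $\pi$ runs over the perfect matchings of $[k]$.

Let $Y_1,\ldots,Y_l$ represent the simple summands of $X'$ in $\cB$, up to duality and tensoring with $\Pi$. By nondegeneracy $\tr(\id_{Y_i})\neq0$, so $Y_i^*\not\cong\Pi\otimes Y_i$. Let $Y_1,\ldots,Y_n$ be the self-dual ones. After tensoring some of them with $\Pi$, we may assume that their self-dualities are symmetric. With $\tau_i:=\tr(\id_{Y_i})$, the universal properties give a tensor functor $\cB_\tau\to\cB$.

Let $N_1,\ldots,N_k$ be objects from the list $Y_1,Y_1^*,\ldots,Y_l,Y_l^*$. Up to a factor $\Pi$, each $N_i$ is the image of an idempotent endomorphism of $X'$ in $\cB$. The tensor product of these idempotents preserves each summand of \eqref{eq:match}. Now $\Hom_{\cB}(\Pi,N_i\otimes N_j)=0$, while $\Hom_{\cB}(\one,N_i\otimes N_j)$ is one-dimensional if $N_j\cong N_i^*$ and zero otherwise. It follows that $\Hom_{\cB}(\Pi,\bigotimes_iN_i)=0$, and that $\Hom_{\cB}(\one,\bigotimes_iN_i)$ has as a basis the perfect matchings that pair dual factors. So $\cB_\tau\to\cB$ is fully faithful. Its essential image contains $X$ and $\Pi$, so it is an equivalence.

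Finally, if $\tau_i$ were an integer, then the $i$-th Deligne factor of $\cB_\tau$ would have a tensor functor to $\sVec$. This functor annihilates a nonzero Young symmetrizer, which contradicts nondegeneracy.
\end{proof}

To deduce Theorem \ref{thm:semi}, we apply Theorem \ref{thm:cat} to $\cC_f$. By the proof above, $\Phi X$ is a direct sum of copies of $\one$, $Y_i$ and $Y_i^*$, possibly tensored with $\Pi$. The strand (read as an evaluation and as a coevaluation) and the stars are mapped by $\Phi$ to matrices whose entries are linear combinations of matchings. The same matrices define morphisms of $\cB_t$ for every $t\in\C^l$. These still form a symmetric self-duality and a family of symmetric tensors, because no closed loops arise in checking these conditions.

Let $f_t(H)$ be the scalar obtained in $\cB_t$ by placing these tensors at the vertices of $H$ and contracting along the edges. It is a polynomial in $t$, and $f_\tau=f$ since $\Phi$ is a tensor functor. For $t\in\Z^l$ there is a tensor functor $\cB_t\to\sVec$. If it sends the object corresponding to $\Phi X$ to $V$, then $M_{f_t,k}$ factors through $V^{\otimes k}$, so $r_k(f_t)\leq(\dim V)^k$. By Whistler's theorem, $f_t$ is a mixed partition function. This completes the proof of Theorem \ref{thm:semi}. \qed

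\begin{thebibliography}{99}
\bibitem{BBW} J. Balogh, B. Bollob\'as and D. Weinreich, The speed of hereditary properties of graphs, \emph{J. Combin. Theory Ser. B} 79 (2000), 131--156.
\bibitem{Ch} C. Chevalley, Invariants of finite groups generated by reflections, \emph{Amer. J. Math.} 77 (1955), 778--782.
\bibitem{De90} P. Deligne, Cat\'egories tannakiennes, in: \emph{The Grothendieck Festschrift, Vol. II}, Birkh\"auser, 1990, 111--195.
\bibitem{De02} P. Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002), 227--248.
\bibitem{De07} P. Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in: \emph{Algebraic Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007, 209--273.
\bibitem{DR} J. Draisma and G. Regts, Tensor invariants for certain subgroups of the orthogonal group, \emph{J. Algebraic Combin.} 38 (2013), 393--405.
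\bibitem{ESS} D. Erman, S. V Sam and A. Snowden, Big polynomial rings and Stillman's conjecture, \emph{Invent. Math.} 218 (2019), 413--439.
\bibitem{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in semisimple braided categories, arXiv:2412.17681.
\bibitem{HS} N. Harman and A. Snowden, Oligomorphic groups and tensor categories, arXiv:2204.04526.
\bibitem{KOK} M. Khovanov, V. Ostrik and Y. Kononov, Two-dimensional topological theories, rational functions and their tensor envelopes, \emph{Selecta Math.} 28 (2022).
\bibitem{Lo} L. Lov\'asz, The rank of connection matrices and the dimension of graph algebras, \emph{European J. Combin.} 27 (2006), 962--970.
\bibitem{Mar} J. Marcinkiewicz, Sur une propri\'et\'e de la loi de Gau\ss, \emph{Math. Z.} 44 (1939), 612--618.
\bibitem{Ma} A. Masuoka, Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field, \emph{Transform. Groups} 17 (2012), 1085--1121.
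\bibitem{Me} E. Meir, Interpolations of monoidal categories and algebraic structures by invariant theory, \emph{Selecta Math.} 29 (2023).
\bibitem{Re} G. Regts, The rank of edge connection matrices and the dimension of algebras of invariant tensors, \emph{European J. Combin.} 33 (2012), 1167--1173.
\bibitem{RS} G. Regts and B. Sevenster, Mixed partition functions and exponentially bounded edge-connection rank, \emph{Ann. Inst. Henri Poincar\'e D} 8 (2021), 179--200.
\bibitem{Sch} A. Schrijver, Characterizing partition functions of the edge-coloring model by rank growth, \emph{J. Combin. Theory Ser. A} 136 (2015), 164--173.
\bibitem{Sz} B. Szegedy, Edge coloring models and reflection positivity, \emph{J. Amer. Math. Soc.} 20 (2007), 969--988.
\bibitem{Wh} W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198.
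\end{thebibliography}

\end{document}
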